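\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\nt}{\hat\to}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cran}{\overline{ran}}
\DeclareMathOperator{\rank}{rank}
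\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Jordan chains from boundary values]{Jordan chains from boundary values of generalized Nevanlinna and definitizable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an operator valued generalized Nevanlinna function $Q$ we describe all Jordan chains of the representing relation at a real point by one integrability condition for the bounded weight $W(t)=-\im(Q(t+i0)+i)^{-1}$. A pole cancellation function for any chain is given by $(Q+i)^{-1}p$ with a polynomial $p$. Its exact order and the multiplicities of the generalized pole are read off from $W$. For definitizable matrix functions the lengths of the chains are still determined up to one. We show that this uncertainty cannot be removed, and we decide exactly when it occurs.
\end{abstract}

\maketitle

\section{Introduction}

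This paper is concerned with a question that goes back to Krein and Langer \cite{KL}: how can the Jordan chains of a self-adjoint relation in an indefinite inner product space be recognized from a function that it represents? We give an explicit answer for Pontryagin spaces, and we determine how much of it survives for definitizable operators in Krein spaces.

The Hilbert space case shows what one may hope for. If $A$ is self-adjoint and
\begin{equation}\label{simple}
Q(z)=\Gamma_0^+(A-z)^{-1}\Gamma_0
\end{equation}
is a minimal realization, then $\dim\ker(A-\alpha)$ is the rank of the non-tangential residue of $Q$ at $\alpha$, so nothing has to be guessed. In a Pontryagin space $Q$ is a generalized Nevanlinna function, and two obstacles arise. The algebraic eigenspace may be degenerate, in which case $Q$ has no principal part at $\alpha$. Moreover, $\alpha$ may be a generalized pole and a generalized zero at once.

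Scalar functions were treated by Langer \cite{L86} and by Hassi and Luger \cite{HL}. For matrix and operator functions one uses pole cancellation functions, see \cite{BL,Lu}. The strongest result in this direction is due to Borogovac and Luger \cite[Theorems 3.3, 3.5 and 3.12]{BoLu}. They prove that a Jordan chain of length $\ell$ exists if and only if there is a pole cancellation function of order at least $\ell$, and that this function can be taken to be $(Q+S)^{-1}p$. The self-adjoint operator $S$ depends on $Q$ and $\alpha$, and is obtained from an existence statement. The polynomial $p$ is built from the chain, which is the object one is looking for. To test a candidate pair $S,p$ one has to verify three families of limit conditions on derivatives.

We show that the non-self-adjoint constant $S=iI$ works for every $Q$ and every $\alpha$, which no self-adjoint constant does. The limit conditions then reduce to a single scalar one: a polynomial $p$ with $p(\alpha)\ne0$ belongs to a Jordan chain of length $\ell$ if and only if
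$$
\int_{\alpha-1}^{\alpha+1}\frac{(W(t)p(t),p(t))}{(t-\alpha)^{2\ell}}\,dt<\infty,\qquad W(t):=-\im\big(Q(t+i0)+i\big)^{-1},
$$
see Theorem \ref{main}. The weight satisfies $0\le W\le I$, whatever the number of negative squares is. We obtain the exact order of the pole cancellation function, a residue formula for the inner products, and a rank formula for $\dim\ker(A-\alpha)^\ell$ that contains no unknown parameters. Generalized zeros are described in the same way by $I-W$.

One would like to have such a theorem for all definitizable operators. We prove that this is impossible, because two minimal realizations of one function can have different eigenvalues. For the local model of a definitizable matrix function, Theorem \ref{krein} lists the algebraic eigenspaces that occur and gives a necessary and sufficient condition for them to be all the same.

Section \ref{S2} fixes the notation, and Section \ref{S3} contains the results. In \ref{ss} we recall the implication that we take from \cite{BoLu}. The main theorem is proved in \ref{cc} and transferred to zeros in \ref{zeros}. Krein spaces are treated in \ref{kk}, and examples follow in \ref{examples}. A short summary closes the paper.

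\section{Preliminaries}\label{S2}

Let $(\cH,(\cdot,\cdot))$ be a Hilbert space. A function $Q$ with values in the bounded operators on $\cH$, meromorphic in $\C\setminus\R$ and with $Q(\bar z)=Q(z)^*$, belongs to $\cN_\kappa(\cH)$ if the kernel
$$
N_Q(z,w):=\frac{Q(z)-Q(w)^*}{z-\bar w}
$$
has $\kappa$ negative squares. By \cite{KL,HSW} it has a realization
\begin{equation}\label{rep}
Q(z)=Q(z_0)^*+(z-\overline{z_0})\Gamma^+\Gamma_z,\qquad \Gamma_z:=\big(I+(z-z_0)(A-z)^{-1}\big)\Gamma.
\end{equation}
Here $A$ is a self-adjoint relation in a Pontryagin space $(\cK,[\cdot,\cdot])$ of negative index $\kappa$, $z_0\in\varrho(A)\cap\C^+$, and $\Gamma:\cH\to\cK$ is bounded. We always take the realization minimal, that is, with the vectors $\Gamma_zh$ total in $\cK$. It is then unique up to unitary equivalence, and the eigenvalues of $A$ are called the \emph{generalized poles} of $Q$. For $z,w\in\varrho(A)$ one has
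\begin{equation}\label{id}
\Gamma_w^+\Gamma_z=N_Q(z,w),\qquad \Gamma_z-\Gamma_w=(z-w)(A-w)^{-1}\Gamma_z .
\end{equation}
The non-real spectrum of $A$ is finite, and its Jordan chains have length at most $2\kappa+1$. For these and other standard facts we refer to \cite{IKL,L82}. Norms on indefinite spaces come from a fixed fundamental decomposition.

To $x\in\cK$ we attach the function $F_x(z):=\Gamma_{\bar z}^+x$. By minimality $F_x$ determines $x$, and \eqref{id} gives
\begin{equation}\label{Fu}
F_u(w)=\frac{F_x(z)+Q(z)h-F_x(w)-Q(w)h}{z-w}\qquad\text{for } u=(A-z)^{-1}x+\Gamma_zh.
\end{equation}

Fix $\alpha\in\R$. Let $x_0\neq0,x_1,\dots,x_{\ell-1}$ be a Jordan chain of $A$ at $\alpha$, and put $x(z):=\sum_{j<\ell}(z-\alpha)^jx_j$. Then $(A-z)^{-1}x_{\ell-1}=-(z-\alpha)^{-\ell}x(z)$, and therefore
\begin{equation}\label{poly}
F_{x_{\ell-1}}(z)=-\frac{p(z)}{(z-\alpha)^\ell},\qquad p(z):=(z-\overline{z_0})\Gamma^+x(z)-(z-\alpha)^\ell\Gamma^+x_{\ell-1}.
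\end{equation}
We call $p$ the \emph{polynomial of the chain}. It has degree less than $\ell$ and determines the chain. The constant $p(\alpha)$ is the polynomial of the chain consisting of $x_0$ alone, so $p(\alpha)\neq0$.

Let $\cP_\ell\cong\cH^\ell$ be the space of functions $\sum_{j=1}^\ell(z-\alpha)^{-j}h_j$, and let $\cP:=\bigcup_\ell\cP_\ell$. For $f\in\cP$ let $Df$ be the principal part of $(z-\alpha)f(z)$. By \eqref{poly} the map $x\mapsto F_x$ identifies the algebraic eigenspace of $A$ at $\alpha$ with a subspace $\cR(A)\subset\cP$. Under this identification $A-\alpha$ becomes $D$, and $\ker(A-\alpha)^\ell$ becomes $\cR(A)\cap\cP_\ell$.

\section{Algebraic eigenspace and boundary values}\label{S3}

We write $z\nt\alpha$ for non-tangential approach in $\C^+$. The following notion and its labels are taken from \cite[Definition 3.2]{BoLu}.

\begin{definition}
Let $\eta$ be an $\cH$-valued function that is holomorphic in the part of $\C^+$ near $\alpha$. It is a \emph{pole cancellation function} of $Q$ at $\alpha$ \emph{of order at least $\ell$} if for $0\le j<\ell$, as $z\nt\alpha$,
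\begin{itemize}
\item[{\bf (D)}] $\eta^{(j)}(z)\to0$ weakly,
\item[{\bf (E)}] $(Q\eta)^{(j)}(z)$ has a weak limit $\eta_j$, and $\eta_0\ne0$,
\item[{\bf (F)}] $\partial_z^j\partial_{\bar z}^j\big(N_Q(z,z)\eta(z),\eta(z)\big)$ is bounded.
\end{itemize}
The largest such $\ell$ is its \emph{order}. It is called \emph{strong} if, for the same $j$,
\begin{itemize}
\item[{\bf (F$_s$)}] $\partial_z^j\partial_{\bar w}^j\big(N_Q(z,w)\eta(z),\eta(w)\big)$ has a limit as $z,w\nt\alpha$.
\end{itemize}
We call $\sum_{j<\ell}\eta_j(z-\alpha)^j/j!$ the \emph{$\ell$-jet} of $Q\eta$.
\end{definition}

\subsection{From pole cancellation functions to Jordan chains}\label{ss}

Apart from its last sentence, the next statement is \cite[Theorem 3.3]{BoLu}.

\begin{proposition}\label{suff}
Let $\eta$ be a pole cancellation function of $Q\in\cN_\kappa(\cH)$ at $\alpha$ of order at least $\ell$. Then the weak limits
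\begin{equation}\label{xj}
x_j=\lim_{z\nt\alpha}\frac1{j!}\big(\Gamma_z\eta(z)\big)^{(j)},\qquad 0\le j<\ell,
\end{equation}
exist and form a Jordan chain of $A$ at $\alpha$. If $\eta$ is strong, they exist in norm. The polynomial of this chain is the $\ell$-jet $p$ of $Q\eta$.
\end{proposition}

\begin{proof}
For the last sentence use \eqref{Fu} with $x=0$ and $h=\eta(z)$, and differentiate $\ell-1$ times in $z$. By {\bf (D)} and {\bf (E)} the limit is
$$
F_{x_{\ell-1}}(w)=\frac1{(\ell-1)!}\,\partial_z^{\ell-1}\frac{p(z)}{z-w}\Big|_{z=\alpha}=-\frac{p(w)}{(w-\alpha)^\ell}.\qedhere
$$
\end{proof}

\subsection{Jordan chains by means of boundary values}\label{cc}

By Lemma \ref{strip} below, the function
$$
M(z):=-\big(Q(z)+i\big)^{-1}
$$
is holomorphic and bounded in a strip $0<\im z<\delta$. Hence for each $h\in\cH$ the function $M(z)h$ has non-tangential limits $M(t)h$ for almost all $t\in\R$. If $f$ takes its values in a finite dimensional subspace of $\cH$, we can thus define
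$$
\big(W(t)f(t),f(t)\big):=\im\big(M(t)f(t),f(t)\big)\qquad\text{a.e.}
$$
Only such expressions will occur, so $\cH$ need not be separable. Lemma \ref{strip}(1) and the Cauchy--Schwarz inequality give
\begin{equation}\label{W}
\|M(t)f(t)\|^2\le\big(W(t)f(t),f(t)\big)\le\|f(t)\|^2\qquad\text{a.e.}
\end{equation}

\begin{theorem}\label{main}
Let $Q\in\cN_\kappa(\cH)$, $\alpha\in\R$ and $\ell\in\mathbb N$, and let $p$ be an $\cH$-valued polynomial with $p(\alpha)\ne0$. The following statements are equivalent.
\begin{enumerate}
\item $A$ has a Jordan chain of length $\ell$ at $\alpha$ whose polynomial is congruent to $p$ modulo $(z-\alpha)^\ell$.
\item One has
\begin{equation}\label{int}
\int_{\alpha-1}^{\alpha+1}\frac{(W(t)p(t),p(t))}{(t-\alpha)^{2\ell}}\,dt<\infty .
\end{equation}
\item $\eta:=(Q+i)^{-1}p$ is a strong pole cancellation function of $Q$ at $\alpha$ of order at least $\ell$.
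\item There is a pole cancellation function $\widetilde\eta$ of $Q$ at $\alpha$ of order at least $\ell$ such that the $\ell$-jet of $Q\widetilde\eta$ is congruent to $p$ modulo $(z-\alpha)^\ell$.
\end{enumerate}
In this case $\|\eta(z)\|=o(|z-\alpha|^{\ell-1/2})$ as $z\nt\alpha$, and the chain is given by \eqref{xj} with convergence in norm.
\end{theorem}

Here $Q$ need not be invertible anywhere, and $\alpha$ may be a generalized zero. The polynomial can also be eliminated. For $0<\eps<1$ define a non-negative block Hankel operator on $\cH^\ell\cong\cP_\ell$ by the weak integrals
$$
H_\ell(\eps):=\Big(\int_{\eps<|t-\alpha|<1}\frac{W(t)}{(t-\alpha)^{j+k}}\,dt\Big)_{j,k=1}^\ell .
$$
It increases as $\eps\downarrow0$, so the strong limit $P_\ell:=\lim_{\eps\downarrow0}(I+H_\ell(\eps))^{-1}$ exists.

\begin{corollary}\label{cor}
Let $Q\in\cN_\kappa(\cH)$ and $\alpha\in\R$.
\begin{enumerate}
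\item If $p(\alpha)\neq0$, then $(Q+i)^{-1}p$ is a pole cancellation function if and only if \eqref{int} holds for $\ell=1$. Its order is the largest $\ell$ for which \eqref{int} holds.
\item $\cR(A)$ consists of all $f\in\cP$ for which $(Wf,f)$ is integrable near $\alpha$. Moreover, $\cR(A)\cap\cP_\ell=\ran P_\ell^{1/2}$, and hence
$$
\dim\ker(A-\alpha)^\ell=\rank P_\ell ,
$$
where both sides may be infinite.
\item If $x_0,\dots,x_{\ell-1}$ is a Jordan chain at $\alpha$ and $x'\in\cK$, then, as $z\nt\alpha$,
$$
\big(M(z)F_{x_{\ell-1}}(z),F_{x'}(\bar z)\big)=\sum_{j=0}^{\ell-1}\frac{[x_j,x']}{(z-\alpha)^{\ell-j}}+o\big(|z-\alpha|^{-1}\big).
$$
In particular, the inner product on the algebraic eigenspace is the residue of $(M(z)f(z),g(\bar z))$ for $f,g\in\cR(A)$.
\end{enumerate}
\end{corollary}

The proofs rest on one lemma. It shows that near the real axis the term $i$ dominates the negative squares of $Q$.

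\begin{lemma}\label{strip}
There are $\delta,C>0$ such that for $0<y:=\im z<\delta$ the following hold.
\begin{enumerate}
\item $Q(z)+i$ is boundedly invertible, $\|M(z)\|\le3$, and
$$
\im M(z)\ge M(z)^*M(z)-Cy.
$$
\item For $x\in\cK$ the function $\phi_x(z):=[(A-z)^{-1}x,x]+(M(z)F_x(z),F_x(\bar z))$ satisfies $\im\phi_x(z)\ge-Cy\|x\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of the vectors $\Gamma_{\bar w}h$ with non-real $w$ is dense. So it contains $e_1,\dots,e_\kappa$ with $[e_j,e_k]=-\delta_{jk}$, and $[u,u]\ge-\sum_j|[u,e_j]|^2$ for all $u\in\cK$. Since $[u,\Gamma_{\bar w}h]=(F_u(w),h)$, there are finitely many non-real points $w_m\in\varrho(A)$ and a constant $c_0$ with
$$
[u,u]\ge-c_0\sum_m\|F_u(w_m)\|^2,\qquad u\in\cK.
$$
Choose $\delta$ smaller than all $\frac12|\im w_m|$ and than the distance from the non-real spectrum of $A$ to $\R$. Let $0<|y|<\delta$, let $\pm$ be the sign of $y$, and put
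$$
u:=(A-z)^{-1}x+\Gamma_zh,\qquad k:=F_x(z)+(Q(z)\pm i)h .
$$
By \eqref{Fu} we have $[u,u]\ge-c(\|x\|^2+\|h\|^2+\|k\|^2)$, where $c$ does not depend on $z,x,h$. We decrease $\delta$ so that $c\delta\le\frac12$.

Write $r:=(A-z)^{-1}x$. The resolvent identity and \eqref{id} give
\begin{gather*}
y[r,r]=\im[r,x],\qquad y[\Gamma_zh,\Gamma_zh]=\im(Q(z)h,h),\\
2y\operatorname{Re}[\Gamma_zh,r]=\im[\Gamma_zh-\Gamma_{\bar z}h,x]=\im[\Gamma_zh,x]+\im(F_x(z),h).
\end{gather*}
Adding these identities we find
\begin{equation}\label{energy}
\pm\big(\im[u,x]+\im(k,h)\big)=\|h\|^2+|y|[u,u]\ge\|h\|^2-c|y|\big(\|x\|^2+\|h\|^2+\|k\|^2\big).
\end{equation}

For $x=0$ this implies $\frac12\|h\|^2\le\|h\|\|k\|+\frac12\|k\|^2$, and so $\|h\|\le3\|k\|$. Thus for $y>0$ both $Q(z)+i$ and its adjoint $Q(\bar z)-i$ are bounded below by $\frac13$. Hence $M(z)$ exists and $\|M(z)\|\le3$. With $h=-M(z)k$, inequality \eqref{energy} yields $\im(M(z)k,k)\ge\|M(z)k\|^2-10cy\|k\|^2$, which proves (1).

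For (2) take $h=M(z)F_x(z)$ in \eqref{energy}. Then $k=0$ and $[u,x]=\phi_x(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2). By \eqref{W}, condition \eqref{int} depends only on $p$ modulo $(z-\alpha)^\ell$. So we may assume that $p$ is the polynomial of the chain. Let $x:=x_{\ell-1}$. By Lemma \ref{strip}(2) the function $\im\phi_x(z)+Cy\|x\|^2$ is non-negative and harmonic in the strip. Its boundary values are therefore locally integrable. The function $[(A-z)^{-1}x,x]$ is rational and real on $\R\setminus\{\alpha\}$. By \eqref{poly} these boundary values thus equal $(W(t)p(t),p(t))(t-\alpha)^{-2\ell}$ almost everywhere.

(2)$\Rightarrow$(3). Let $U:=\{z\in\C^+:|z-\alpha|<\rho\}$ with $\rho<\min(\delta,1)$, and denote the integrand in \eqref{int} by $g(t)$. For $\eps>0$ the function $\eta(z)(z-\alpha+i\eps)^{-\ell}$ is bounded and holomorphic in $U$. Its squared norm is therefore at most the integral of the squared norm of its boundary values against harmonic measure. On the arc these are bounded uniformly in $\eps$. On the diameter they are at most $g$ by \eqref{W}, and there harmonic measure is dominated by the Poisson kernel of $\C^+$. Letting $\eps\to0$ we obtain
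$$
\frac{y\,\|\eta(z)\|^2}{|z-\alpha|^{2\ell}}\le C_1y+\frac1\pi\int_{\alpha-\rho}^{\alpha+\rho}\frac{y^2}{|t-z|^2}\,g(t)\,dt .
$$
The right side tends to $0$ as $z\to\alpha$, by dominated convergence. Cauchy's estimates now give
\begin{equation}\label{decay}
\|\eta^{(j)}(z)\|=o\big(|z-\alpha|^{\ell-j-1/2}\big),\qquad z\nt\alpha .
\end{equation}
This proves {\bf (D)}. Since $Q\eta=p-i\eta$, it also proves {\bf (E)} and shows that the $\ell$-jet of $Q\eta$ is congruent to $p$.

It remains to verify {\bf (F$_s$)}, which implies {\bf (F)}. From $Q\eta=p-i\eta$ and $\eta=-Mp$ we get
\begin{equation}\label{kernel}
\big(N_Q(z,w)\eta(z),\eta(w)\big)=\big(N_M(z,w)p(z),p(w)\big)-2i\,\frac{(\eta(z),\eta(w))}{z-\bar w}.
\end{equation}
Apply $\partial_z^j\partial_{\bar w}^j$ with $j<\ell$. The last term becomes a linear combination of
$$
\frac{(\eta^{(a)}(z),\eta^{(b)}(w))}{(z-\bar w)^{2j-a-b+1}},\qquad 0\le a,b\le j .
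$$
The denominator has modulus at least $(\im z)^{j-a+1/2}(\im w)^{j-b+1/2}$. So all these expressions tend to $0$ by \eqref{decay}.

In the other term we may replace $M$ and $W$ by their compressions to the span of the coefficients of $p$. Write
$$
M(z)=\frac1\pi\int_{\alpha-\rho}^{\alpha+\rho}\frac{W(t)}{t-z}\,dt+H(z).
$$
Then $\im H$ is bounded and harmonic in $U$, with boundary values $0$ almost everywhere on the diameter. By reflection $H$ is holomorphic at $\alpha$ and satisfies $H(\bar z)=H(z)^*$. Thus $N_H$ is holomorphic in $(z,\bar w)$ near $(\alpha,\alpha)$, and its contribution converges. The integral contributes
$$
\frac1\pi\int_{\alpha-\rho}^{\alpha+\rho}\big(W(t)v(t,z),v(t,w)\big)\,dt,\qquad v(t,z):=\partial_z^j\frac{p(z)}{t-z}.
$$
Since $(p(z)-p(t))/(t-z)$ is a polynomial in $t$ and $z$, so is $v(t,z)-j!\,p(t)(t-z)^{-j-1}$. In a non-tangential region $|t-\alpha|$ is at most a constant times $|t-z|$. Therefore $(W(t)v(t,z),v(t,z))\le C_2(1+g(t))$, and dominated convergence gives {\bf (F$_s$)}.

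(3)$\Rightarrow$(4) follows from $Q\eta=p-i\eta$ and {\bf (D)}, and (4)$\Rightarrow$(1) is Proposition \ref{suff}. The final assertions follow from \eqref{decay} and Proposition \ref{suff}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\eta=(Q+i)^{-1}p$ has order at least $\ell$, then it can serve as $\widetilde\eta$ in Theorem \ref{main}(4). This proves (1).

Every non-zero $f\in\cP$ equals $-p(z)(z-\alpha)^{-\ell}$ for some $\ell$ and some $p$ with $p(\alpha)\ne0$ and $\deg p<\ell$. This gives the first part of (2). Next, $f\in\ran P_\ell^{1/2}$ if and only if $|(f,g)|^2\le c(P_\ell g,g)$ for some $c$ and all $g\in\cH^\ell$. By monotonicity this is equivalent to the same inequality with $(I+H_\ell(\eps))^{-1}$ in place of $P_\ell$, for all $\eps$. That in turn means $((I+H_\ell(\eps))f,f)\le c$ for all $\eps$. Such a $c$ exists if and only if $(Wf,f)$ is integrable near $\alpha$.

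For (3) let $p$ be the polynomial of the chain. By \eqref{poly} the left side equals $(z-\alpha)^{-\ell}[\Gamma_z\eta(z),x']$. By \eqref{xj} and Taylor's formula, $\Gamma_z\eta(z)=x(z)+o(|z-\alpha|^{\ell-1})$.
\end{proof}

\begin{remark}
The point $\infty$ is covered by applying the theorem to $Q(-1/z)$ at $0$. The substitution $t\mapsto-1/t$ in \eqref{int} shows that there is a Jordan chain of length $\ell$ at $\infty$ if and only if $\int_{|t|>1}(Wf,f)\,dt<\infty$ for some polynomial $f$ of exact degree $\ell-1$.
\end{remark}

\begin{remark}
The idea of applying the inverse of a shifted function to a polynomial built from the chain comes from \cite{BoLu}. Condition \eqref{int} has predecessors in the definite case. For scalar $Q\in\cN_0$ and $\ell=1$ it is a form of the Aronszajn--Donoghue criterion \cite{D} or, after a Cayley transform, of the Carath\'eodory--Julia theorem. For Schur functions, higher order and matrix versions of the latter are found in \cite{BD,BK,LMT}. In particular, Bolotnikov and Kheifets \cite{BK} express the higher order condition through boundary kernels in a de Branges--Rovnyak space. Those results concern positive kernels, for which the self-adjoint relation has no chains of length greater than one. Here it is Lemma \ref{strip} that removes the influence of the negative squares.
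\end{remark}

\subsection{Generalized zeros}\label{zeros}

Suppose that $Q(z)$ is boundedly invertible for some $z\in\C^+$. The generalized zeros of $Q$ are the generalized poles of $\widehat Q:=-Q^{-1}\in\cN_\kappa(\cH)$. A (strong) root function of $Q$ is a function $\xi$ such that $Q\xi$ is a (strong) pole cancellation function of $\widehat Q$, and the orders correspond. We have
$$
-(\widehat Q+i)^{-1}=i-M,\qquad Q(Q+i)^{-1}p=i(\widehat Q+i)^{-1}p .
$$
So the weight of $\widehat Q$ is $I-W$, and Theorem \ref{main} takes the following form.

\begin{theorem}
The representing relation of $\widehat Q$ has a Jordan chain of length $\ell$ at $\alpha$ if and only if some polynomial $p$ with $p(\alpha)\ne0$ satisfies \eqref{int} with $I-W$ in place of $W$. These are exactly the polynomials for which $(Q+i)^{-1}p$ is a strong root function of $Q$ at $\alpha$ of order at least $\ell$.
\end{theorem}

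Thus a pole and a zero at the same point correspond to different directions, in which $W$ is close to $0$ and to $I$, respectively. They need no separate treatment.

\subsection{Realizations in Krein spaces}\label{kk}

Minimal realizations in Krein spaces need not be unitarily equivalent, see \cite{CDLS}. So one first has to ask whether the function determines the Jordan chains at all. We study this for definitizable matrix functions, cf.\ \cite{J}.

Let $\cH=\C^n$ and $\alpha=0$. A \emph{Krein realization} of $Q$ is a representation \eqref{simple} near $\infty$, with a bounded self-adjoint operator $A$ in a Krein space $\cK$, such that the vectors $A^k\Gamma_0h$, $k\ge0$, are total. We put $F_x(z):=\Gamma_0^+(A-z)^{-1}x$. Expansion at $\infty$ shows that $x$ lies in the algebraic eigenspace at $0$ if and only if $F_x\in\cP$. We define $\cR(A)$ as before.

If $A$ is definitizable, only one new local situation arises. Let $A_\Delta$ be the part of $A$ in the spectral subspace of a small interval $\Delta$ around $0$, see \cite{L82}. It has the same chains at $0$ as $A$, and it gives a Krein realization of a function $Q_\Delta$ such that $Q-Q_\Delta$ is holomorphic at $0$. For some $j\ge0$ and $e\in\{0,1\}$ one of the operators $\pm A_\Delta^{2j+e}$ is non-negative. By minimality $\cran A_\Delta^j$ has codimension at most $nj$. Hence $\pm[A_\Delta^e\,\cdot,\cdot]$ has finitely many negative squares, and $\pm z^eQ_\Delta(z)$ is a generalized Nevanlinna function. For $e=0$, Theorem \ref{main} applies to $\pm Q_\Delta$.

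We therefore assume from now on that $Q$ is holomorphic at $\infty$ with $Q(\infty)=0$, and that $zQ(z)\in\cN_\kappa(\C^n)$. Let
$$
zQ(z)=-C+\Gamma_1^+(B-z)^{-1}\Gamma_1
$$
be the minimal realization, with a bounded operator $B$ in a Pontryagin space $\Pi$. The algebraic eigenspace $\cL$ of $B$ at $0$ is finite dimensional, and $\cR(B)$ is known from Corollary \ref{cor}. Let $E$ be the spectral function of $B$. Choose $\Delta=[-\delta,\delta]$ so that no eigenvalue in $\Delta\setminus\{0\}$ has a non-positive eigenvector. Then $\Sigma:=\Gamma_1^+E(\cdot)\Gamma_1$ is a non-negative matrix measure on $\Delta\setminus\{0\}$, namely the one obtained from $zQ(z)$ by Stieltjes inversion. On $\cE:=\Pi\oplus\C^n$ we define
$$
G:=\begin{pmatrix}B&\Gamma_1\\ \Gamma_1^+&C\end{pmatrix},\qquad \Phi(y,h)(z):=\frac{\Gamma_1^+(B-z)^{-1}y-h}{z},\qquad \cM:=\cL\oplus\C^n .
$$
The map $\Phi$ is injective. All these objects depend only on $Q$, and so do
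$$
\cR_{\min}:=\Phi(\cM\cap\ran G),\qquad \cR_{\max}:=\Phi(\cM\cap\cran G).
$$
We list the sizes of Jordan blocks in decreasing order, completed by zeros to $n$ numbers.

\begin{theorem}\label{krein}
Let $Q$ be as above, and let $m_1,\dots,m_n$ be the sizes of the Jordan blocks of $B$ at $0$.
\begin{enumerate}
\item Every Krein realization satisfies $D\cR(A)\subset\cR(B)\subset\cR(A)$. The $j$-th Jordan block of $A$ at $0$ has size $m_j$ or $m_j+1$.
\item If $\sigma(B)$ accumulates at $0$ from both sides, then the spaces $\cR(A)$ of the Krein realizations of $Q$ are exactly the linear spaces between $\cR_{\min}$ and $\cR_{\max}$.
\item $\cR(A)$ is the same for all Krein realizations if and only if $\sigma(B)$ accumulates at $0$ from at most one side, or
\begin{equation}\label{moment}
\int_{\Delta\setminus\{0\}}t^{-2}\,d\tr\Sigma(t)<\infty .
\end{equation}
In all other cases even $\dim\cR(A)$ depends on the realization.
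\end{enumerate}
\end{theorem}

The proof needs two lemmas. By a \emph{factorization} of a bounded self-adjoint operator $G$ in $\cE$ we mean a representation $G=T^+T$, where $T$ is a bounded operator from $\cE$ into a Krein space and has dense range. Then $T^+$ is injective, so that $\ker T=\ker G$ and $\ran G\subset\ran T^+\subset\cran G$.

\begin{lemma}\label{corr}
The Krein realizations of $Q$ are exactly those obtained from factorizations $T=(V\ \ \Gamma_0)$ of $G$ by setting $A:=VV^+$. They satisfy $F_x=\Phi T^+x$ and $\cR(A)=\Phi(\cM\cap\ran T^+)$.
\end{lemma}

\begin{proof}
By expansion at $\infty$, the identity \eqref{simple} is equivalent to
\begin{equation}\label{mom}
\Gamma_0^+\Gamma_0=C,\qquad \Gamma_0^+A^{k+1}\Gamma_0=\Gamma_1^+B^k\Gamma_1\quad(k\ge0).
\end{equation}
Given a factorization, we have $V^+V=B$, $V^+\Gamma_0=\Gamma_1$ and $\Gamma_0^+\Gamma_0=C$. Hence $A^{k+1}\Gamma_0=VB^k\Gamma_1$, which yields \eqref{mom} and totality.

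Conversely, let a Krein realization be given. Use the standard factorization $A=VV^+$, where $V^+$ maps $\cK$ onto a dense subspace of a Krein space $\Pi'$. Explicitly, if $J_\cK$ is a fundamental symmetry and $X:=J_\cK A$, take $V^+=|X|^{1/2}$ and $\Pi'=\cran X$ with Gram operator $\sgn X$. The vectors $(V^+V)^kV^+\Gamma_0h=V^+A^k\Gamma_0h$ are total in $\Pi'$. By \eqref{mom} they have the same inner products as the vectors $B^k\Gamma_1h$ in $\Pi$. So $\Pi'$ is a Pontryagin space, and it can be identified with $\Pi$ in such a way that $V^+V=B$ and $V^+\Gamma_0=\Gamma_1$. Then $T=(V\ \ \Gamma_0)$ has dense range and $T^+T=G$.

Finally,
$$
zF_x(z)=\Gamma_0^+A(A-z)^{-1}x-\Gamma_0^+x=\Gamma_1^+(B-z)^{-1}V^+x-\Gamma_0^+x,
$$
so $F_x=\Phi T^+x$. Moreover, $\Phi(y,h)\in\cP$ if and only if $y\in\cL$.
\end{proof}

In particular all these operators $A$ are definitizable, since $Aq(A)=Vq(B)V^+$ for every polynomial $q$. They are non-negative if $\kappa=0$.

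Part (1) of the next lemma is known, and so is the failure of uniqueness in the situation of part (2), see \cite{CL}. What we add is that the intersection of $\ran T^+$ with a finite dimensional space can be prescribed. We shall use that accumulation of the spectrum at $0$ from a given side is not affected by self-adjoint perturbations of finite rank.

\begin{lemma}\label{fact}
Let $G$ be a bounded self-adjoint operator in a Hilbert space $\cE$, and let $\cM\subset\cE$ be a finite dimensional subspace.
\begin{enumerate}
\item If $\sigma(G)$ accumulates at $0$ from at most one side, then $\ran T^+=\ran|G|^{1/2}$ for every factorization.
\item Otherwise every subspace $\cM'$ between $\cM\cap\ran G$ and $\cM\cap\cran G$ equals $\cM\cap\ran T^+$ for some factorization.
\end{enumerate}
\end{lemma}

\begin{proof}
Restricting to $\cran G$, we may assume that $G$ is injective. Let $\cE_\pm$ be its positive and negative spectral subspaces, and put $S:=|G|^{1/2}$ and $J:=\sgn G$.

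(1) Suppose, say, that $G$ is uniformly negative on $\cE_-$. Then $T\cE_-$ is closed and uniformly negative. Its orthogonal complement is a Krein space in which the positive subspace $T\cE_+$ is dense, so it is a Hilbert space. For this fundamental decomposition $\|Tu\|=\|Su\|$. As $e\in\ran T^+$ if and only if $|(u,e)|\le c\|Tu\|$ for some $c$ and all $u$, the claim follows.

(2) We first treat $\cM'=\cM\cap\ran G$. Let $e_1,\dots,e_d$ be a basis of a complement of $\cM'$ in $\cM$. If $d=0$ there is nothing to prove. Let $E_\eps$ be the spectral projection of $G$ for $(-\eps,\eps)$. Let $\cE(\eps)$ be the space of vectors whose spectral support is a compact subset of $(-\eps,\eps)\setminus\{0\}$. We claim that for $0<\eps<1$ and $1\le j\le d$ there is $u\in\cE(\eps)$ with
\begin{equation}\label{u}
(Gu,u)=0,\qquad\|Gu\|<\eps,\qquad|(u,e_m)-\delta_{jm}|<\eps\quad(1\le m\le d).
\end{equation}

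The vectors $(Gu,(u,e_1),\dots,(u,e_d))$ with $u\in\cE(\eps)$ are dense in $E_\eps\cE\oplus\C^d$. Indeed, if $(g,c)$ is orthogonal to all of them, then $Gg+E_\eps\sum c_me_m=0$. Since $(I-E_\eps)\cE\subset\ran G$, it follows that $\sum c_me_m\in\ran G$. Hence $c=0$ and $g=0$. So some $u'\in\cE(\eps)$ satisfies the last condition in \eqref{u} and $\|Gu'\|<\eps/2$.

Put $s:=(Gu',u')$, and choose $\eps'<\eps$ with $E_{\eps'}u'=0$ and $\eps'|s|<\eps^2/4$. Both spaces $\cE(\eps')\cap\cE_\pm$ are infinite dimensional. So one of them contains a vector $v\perp e_1,\dots,e_d$ with $(Gv,v)=-s$. Then $\|Gv\|^2\le\eps'|s|$, and $u:=u'+v$ satisfies \eqref{u}.

Inductively choose $\eps_k\downarrow0$ and $u_k\in\cE_k:=(E_{\eps_k}-E_{\eps_{k+1}})\cE$ satisfying \eqref{u} with $\eps=\eps_k$, in such a way that each $j$ is used infinitely often. Put
$$
a_k:=\frac{Su_k}{\|Su_k\|},\qquad b_k:=Ja_k,\qquad\lambda_k:=\frac{\|Su_k\|}{\|Gu_k\|}\ge1 .
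$$
The vectors $a_k,b_k\in\cE_k$ are orthonormal because $(Gu_k,u_k)=0$. Let $U_k$ be the operator in $\cE_k$ that multiplies $a_k$ by $\lambda_k^{-1}$ and $b_k$ by $\lambda_k$, and is the identity on their orthogonal complement. Then $U_kJU_k=J$. Since $\|Sb_k\|=\lambda_k^{-1}$, we also have $\|(U_k-I)S|_{\cE_k}\|\le2$.

Define $T:=U_kS$ on $\cE_k$, and $T:=S$ on $(I-E_{\eps_1})\cE$. This is a bounded operator with dense range into the Krein space $(\cE,(J\cdot,\cdot))$. It satisfies $T^+T=G$ and $\|Tu_k\|=\|Gu_k\|\to0$. If $e=\sum c_me_m$ equals $T^+x$, then $(u_k,e)=[Tu_k,x]\to0$, and \eqref{u} forces all $c_m$ to vanish. Thus $\cM\cap\ran T^+=\cM\cap\ran G$.

For general $\cM'$ write $\cM'=(\cM\cap\ran G)\dotplus\mathcal F$, and let $P_{\mathcal F}$ be the orthogonal projection onto $\mathcal F$. On $\cE\oplus\mathcal F$ define
$$
\widetilde G(u,f):=(Gu+f,P_{\mathcal F}u).
$$
This is a self-adjoint finite rank perturbation of $G\oplus0$. By the case already treated it has a factorization $\widetilde T$ with $(\cM\oplus\mathcal F)\cap\ran\widetilde T^+\subset\ran\widetilde G$. Let $T:=\widetilde T|_\cE$. Then $T^+x$ is the first component of $\widetilde T^+x$, and $T^+\widetilde T(u,f)=Gu+f$. In particular $T^+T=G$ and $\cM'\subset\ran T^+$.

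If $T^+x\in\cM$, then $\widetilde T^+x=\widetilde G(u,f)$ for some $(u,f)$. Hence $x=\widetilde T(u,f)$ and $T^+x=Gu+f\in\cM'$. If even $T^+x=0$, then $f\in\mathcal F\cap\ran G=\{0\}$, so $u=0$ and $x=0$. Therefore $T$ has dense range, and $\cM\cap\ran T^+=\cM'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{krein}]
For $y\in\cL$ and $h\in\C^n$, both $\Phi G(y,0)$ and $D\Phi(y,h)$ equal $\Gamma_1^+(B-z)^{-1}y$. Together with Lemma \ref{corr} this gives the inclusions in (1). The block sizes of a nilpotent operator cannot increase under restriction to an invariant subspace. This gives the rest of (1).

Next we compare $G$ and $B$. By Pontryagin's theorem $B$ has a non-positive invariant subspace $\cL_0$ of dimension $\kappa$. Write $\cL_0^{[\perp]}=(\cL_0\cap\cL_0^{[\perp]})\dotplus\Pi_0$, where $\Pi_0$ is a Hilbert subspace of finite codimension in $\Pi$. Then $B$ is block triangular. Its diagonal consists of two finite dimensional blocks and the self-adjoint compression $B_0$ of $B$ to $\Pi_0$. So $\sigma(B)$ and $\sigma(B_0)$ differ by a finite set.

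Let $J$ be a fundamental symmetry of $\cE$ that is the identity on $\Pi_0$. Then $JG$ is self-adjoint in the associated Hilbert space and is a finite rank perturbation of $B_0\oplus0$. Hence $\sigma(JG)$ and $\sigma(B)$ accumulate at $0$ from the same sides. A factorization $T$ of $G$ is the same as a factorization of $JG$ in that Hilbert space, with $T^+$ replaced by $JT^+$. Lemma \ref{corr} and Lemma \ref{fact}, applied to $JG$ and $J\cM$, now prove (2) and the one-sided case of (3).

It remains to show that $\cR_{\min}=\cR_{\max}$ is equivalent to \eqref{moment}. Put
$$
\cH_0:=\{h\in\C^n:\Gamma_1h\in\ran B+\cL\}.
$$
The space $G^{-1}\cM=\{(y,h):By+\Gamma_1h\in\cL\}$ has dimension $\dim\cL+\dim\cH_0$. Hence
$$
\dim\cR_{\min}=\dim\cL+\dim\cH_0-\dim\ker G.
$$
If $(y,h)\in\ker G$ is orthogonal to $\cM$, then $h=0$, $By=0$ and $\Gamma_1^+y=0$, so that $y=0$ by minimality. Since $\cran G=(\ker G)^{[\perp]}$, it follows that
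$$
\dim\cR_{\max}=\dim\cL+n-\dim\ker G.
$$
So we have to prove that $\cH_0=\C^n$ is equivalent to \eqref{moment}.

Let $\cH_0=\C^n$. If $\cL$ were degenerate, the invariant subspace $\cL\cap\cL^{[\perp]}$ would contain an eigenvector. This vector would be orthogonal to $\ran B+\cL$, and hence to all $B^k\Gamma_1h$, which is impossible. Thus $\Pi=\cL\dotplus\cL^{[\perp]}$. The Pontryagin space $E(\Delta)\cL^{[\perp]}$ contains no non-positive eigenvector of $B$, so it is a Hilbert space. Given $h$, write $\Gamma_1h=By+r$ with $y\in\cL^{[\perp]}$ and $r\in\cL$. Then $t^{-2}d(\Sigma(t)h,h)=d[E(t)y,y]$ on $\Delta\setminus\{0\}$. This measure is finite, and \eqref{moment} follows.

Conversely, assume \eqref{moment}. For $h\in\C^n$ put $y_\eps:=\int_{\eps<|t|\le\delta}t^{-1}dE(t)\Gamma_1h$. As $\eps\to0$, the numbers $[y_\eps,y_\eps]$ and $[y_\eps,B^k\Gamma_1h']$ converge for all $k$ and $h'$. In a Pontryagin space this implies that $y_\eps$ converges weakly to some $y$, see \cite{BL}. The vector $E(\Delta)\Gamma_1h-By$ lies in $E([-\eps,\eps])\Pi$ for every $\eps>0$. The intersection of these spaces is $\cL$, see \cite{L82}. Since $(I-E(\Delta))\Pi\subset\ran B$, we conclude that $h\in\cH_0$.
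\end{proof}

\subsection{Examples}\label{examples}

\begin{example}
For scalar functions $W=(1+\im Q)/|Q+i|^2$. Let $Q(z)=\pm z^{-\beta}$ with $\beta>0$, where the sign is chosen so that $\im Q(t+i0)\ge0$ for $t<0$. If $\beta$ is an integer, then $W(t)\asymp t^{2\beta}$ near $0$, and the longest chain has length $\beta$. Otherwise $W(t)\asymp|t|^\beta$ for $t<0$ and $W(t)\asymp t^{2\beta}$ for $t>0$. A chain of length $\ell$ then exists if and only if $2\ell<\beta+1$.
\end{example}

\begin{example}
The function
$$
Q(z)=\begin{pmatrix}q(z)&1\\1&-1/q(z)\end{pmatrix},\qquad q(z)=z^2\sqrt z,
$$
has a generalized pole and a generalized zero at $0$. By \cite[Example 3.19]{BoLu} it has no pole cancellation function $Q^{-1}p$ with a polynomial $p$. Passing to $Q-S$, we see that no fixed $S=S^*$ can replace $iI$ in Theorem \ref{main}. On the other hand, the constant polynomial $p=(0,1)^\top$ gives
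$$
(Q+i)^{-1}p=\frac{q}{iq^2-3q-i}\binom{-1}{q+i},\qquad (W(t)p,p)=\im q(t+i0)+O(|t|^5).
$$
By Corollary \ref{cor} this is a pole cancellation function of order exactly $1$.
\end{example}

\begin{example}
For $c\in\R$ consider
$$
Q_c(z):=-\frac cz+\int_{-1}^1\frac{\sgn t}{t-z}\,dt=-\frac cz+\log\Big(1-\frac1{z^2}\Big).
$$
Then $zQ_c(z)=-c+\int_{-1}^1|t|(t-z)^{-1}dt$ belongs to $\cN_0(\C)$. Here $\sigma(B)=[-1,1]$ and $\cR(B)=\{0\}$, and \eqref{moment} fails. By Theorem \ref{krein}, each $Q_c$ has two minimal realizations by bounded non-negative operators, of which one is injective and the other is not.

For $c\neq0$ the function $\eta(z)=z$ satisfies {\bf (D)}, {\bf (E)} and {\bf (F$_s$)} with $\ell=1$. For $c=0$ no function satisfies {\bf (E)} and {\bf (F)}, because $\im Q_0(z)/(|Q_0(z)|^2\im z)\to\infty$ as $z\to0$ along the ray $\arg z=\pi/4$. Thus in a Krein space a pole cancellation function is neither sufficient nor necessary for an eigenvalue.
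\end{example}

\section{Conclusions}

In a Pontryagin space the algebraic eigenspace at a real point can be computed from the boundary values of $Q$ near that point, without any auxiliary choice. Theorem \ref{main} and Corollary \ref{cor} combine to the following statement, in which $P_0:=0$.

\begin{theorem}
For $Q\in\cN_\kappa(\cH)$, $\alpha\in\R$ and $\ell\in\mathbb N$ the following are equivalent.
\begin{itemize}
\item[{\bf I}] The representing relation has a Jordan chain of length $\ell$ at $\alpha$.
\item[{\bf II}] Some polynomial $p$ with $p(\alpha)\ne0$ satisfies \eqref{int}.
\item[{\bf III}] For some polynomial $p$ of degree less than $\ell$, the function $(Q+i)^{-1}p$ is a strong pole cancellation function of $Q$ at $\alpha$ of order at least $\ell$.
\item[{\bf IV}] $\ran P_\ell^{1/2}\not\subset\cP_{\ell-1}$, where $\cP_0:=\{0\}$.
\end{itemize}
If $\dim\cH<\infty$, the number of Jordan blocks at $\alpha$ of size at least $\ell$ equals $\rank P_\ell-\rank P_{\ell-1}$.
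\end{theorem}

For definitizable matrix functions the same criterion, applied to the local model in \ref{kk}, gives each block size up to one. Outside the cases listed in Theorem \ref{krein}(3), no condition on the function alone can give the sizes exactly. Definitizable functions with $\dim\cH=\infty$ are not treated here.

\end{document}
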